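\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Eigenvalues on two-spheres by Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 35P15, 53C24, 53C45}

\begin{abstract}
Lin, Wang and Xu proved that the Laplace eigenvalues of a two-sphere with
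curvature at least one dominate those of the unit sphere, and that a single
equality at a positive index forces roundness. We give a short proof by
calculus in the plane. A combination of eigenfunctions is chosen so that its
iterated Cauchy transforms have vanishing moments. Integration by parts and
the Cauchy--Schwarz inequality then give the comparison and its equality case
together.

One compactness argument extends the proof to their counting comparison and
rigidity theorem for Alexandrov two-spheres. It also shows that an Alexandrov
two-sphere attaining one of the eigenvalue bounds has curvature one away from
finitely many cone points.

The sharp dimension bound for harmonic functions of polynomial growth on
nonnegatively curved three-manifolds of maximal volume growth follows as in
their work.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

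\begin{notation}[Conventions]
The eigenvalues of the nonnegative Laplacian of a compact space $X$ are
written $0=\lambda_0(X)\le\lambda_1(X)\le\cdots$, with multiplicity, and
$\mathcal N_X(\Lambda):=\#\{i\ge0:\lambda_i(X)\le\Lambda\}$. The unit round
sphere is $\Sph^2=(S^2,g_0)$. It satisfies
\begin{align}
\lambda_i(\Sph^2)=l(l+1)\qquad\text{for } l^2\le i\le l^2+2l. \label{eq:round}
\end{align}
For a complex-valued function $f\ne0$ on a smooth surface, put
\[
\mathcal R_g(f):=\frac{\int|\nabla f|_g^2\,dA_g}{\int|f|^2\,dA_g}.
\]
\end{notation}

Let $\mathscr H_d(M)$ be the space of harmonic functions of growth order at
most $d$ on a complete manifold $M$. Yau asked whether $\R^n$ maximizes
$\dim\mathscr H_d$ among $n$-manifolds with $\Ric\ge0$. On a cone, this
dimension is an eigenvalue count on the cross-section. This leads to a
question recorded by Colding and Minicozzi \cite{CM}; see also Milman
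\cite{Mil}.

\begin{question}\label{q:main}
If a closed manifold $N^n$ has $\Ric\ge n-1$, is
$\lambda_i(N)\ge\lambda_i(\Sph^n)$ for every $i$?
\end{question}

The answer is negative for $n\ge3$; see \cite{Ary} and
\cite[Section 16]{LWX}. For the two-sphere, Lin, Wang and Xu obtained a
positive answer with rigidity \cite[Theorem 1.8]{LWX}. Our main purpose is to
give a simpler proof of it.

\begin{theorem}[Lin--Wang--Xu]\label{thm:smooth}
Let $g$ be a smooth metric on $S^2$ with Gaussian curvature $K\ge1$. Then
\[
\lambda_i(S^2,g)\ge\lambda_i(\Sph^2),\qquad i\ge1.
\]
If equality holds for one $i\ge1$, then $(S^2,g)$ is isometric to $\Sph^2$.
\end{theorem}

The same argument handles singular spheres. Parts (1) and (2) below are
results of \cite{LWX}; see Theorem 1.10 and Section 15 there. Part (3) is a
by-product of our proof.

\begin{theorem}\label{thm:alex}
Let $X$ be an Alexandrov space of curvature at least $1$ homeomorphic to
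$S^2$, with curvature measure $\omega$ and area measure $dA_X$.
\begin{enumerate}
\item $\lambda_i(X)\ge\lambda_i(\Sph^2)$ for all $i$, and
$\mathcal N_X(l(l+1))\le(l+1)^2$ for all integers $l\ge0$.
\item If $\mathcal N_X(l(l+1))=(l+1)^2$ for one integer $l\ge1$, then $X$ is
isometric to $\Sph^2$.
\item If $\lambda_i(X)=\lambda_i(\Sph^2)=l(l+1)$ for one $i\ge1$, then
$\omega-dA_X$ is a sum of at most $2l$ point masses.
\end{enumerate}
\end{theorem}

\begin{remark}
Cone points do occur in (3): a spherical football has two of them and
$\lambda_1=2$. By (1), an Alexandrov two-sphere minimizes $\lambda_i$ exactly
when it satisfies the hypothesis of (3). Hence every such minimizer has
curvature density one almost everywhere, as conjectured by Tiwari
\cite[Section 1]{Tiw}.
\end{remark}

Theorem \ref{thm:alex} has the following consequence
\cite[Theorem 1.12]{LWX}. We include its deduction, to which we add nothing
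new.

\begin{theorem}[Lin--Wang--Xu]\label{thm:harmonic}
Let $M^3$ be complete, with nonnegative sectional curvature and positive
asymptotic volume ratio. Then $\dim\mathscr H_d(M)\le(d+1)^2$ for every
integer $d\ge0$. If equality holds for one $d\ge1$, then $M$ is isometric to
$\R^3$.
\end{theorem}

\begin{remark}[Earlier proofs]
We know of two earlier proofs of Theorem \ref{thm:smooth}. The proof in
\cite{LWX} builds a ladder of elliptic operators on powers of the
anticanonical bundle. It computes their kernels and cokernels, pairs their
spectra, and applies min--max at every level. Rigidity then comes from unique
continuation. This method has since been used for the reverse curvature bound
\cite{DGL} and for the Dirac operator \cite{QSW}. The second proof, by Aryan,
Han and Zhu \cite{AHZ}, constructs a contraction from $\Sph^2$ using the Weyl
embedding theorem and inverse mean curvature flow. In addition, Tiwari
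\cite{Tiw} showed variationally that a smooth minimizer of $\lambda_i$,
$i\ge2$, is round.

Our proof follows a single function and involves no spectrum other than that
of $\Delta_g$. Besides uniformization, it uses the Cauchy transform, the
divergence theorem and the Cauchy--Schwarz inequality. The equality case is
read off from the remainder in one inequality.

For Alexandrov spheres, \cite[Sections 11--15]{LWX} develops singular
operators, their Mosco convergence and essential spectra, and separate
arguments for atomic and atomless curvature. Proposition \ref{prop:limit}
replaces all of this.
\end{remark}

\begin{remark}[Sources of the ideas]
The curvature identity \eqref{eq:bochner} is the ladder identity of
\cite{LWX} in a coordinate, and goes back to Guillemin and Kazhdan \cite{GK}.
Our moments are pairings with the holomorphic sections counted in \cite{LWX},
so the argument can be seen as a dual form of theirs. Solving a sequence of
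$\db$-equations and estimating the solutions by this identity is familiar from
tensor tomography \cite[Appendix B]{PSU}. Improving a Poincar\'e constant by
imposing linear conditions also appears, for log-concave measures, in
\cite{CFM}. From \cite{LWX} we borrow the heat regularization of
Lemma \ref{lem:smoothing} and the idea of testing a logarithmic equation
against a truncation.
\end{remark}

The paper has three parts.
\begin{enumerate}
\item[Part 1.] Sections \ref{sec:cauchy}--\ref{sec:smooth} prove
Theorem \ref{thm:smooth}. Writing $g=\rho|dz|^2$, we solve
$\db w_{m+1}=\rho w_m$ with $w_0=f$. The $m$-th step costs $2m+1$ linear
conditions on $f$ and gains $2m$ in the lower bound for $\mathcal R_g(f)$. The
conditions for $m<l$ number $l^2$, and the gains for $m\le l$ add up to
$l(l+1)$.
\item[Part 2.] Sections \ref{sec:prelim}--\ref{sec:alex} prove
Theorem \ref{thm:alex}. Along smooth approximations, the last term of the
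chain produces a polynomial $P$ of degree at most $2l$, and the excess
curvature sits on the zeros of $P$. With $2l$ more linear conditions, $P$ is
constant.
\item[Part 3.] Section \ref{sec:harmonic} deduces Theorem \ref{thm:harmonic}.
\end{enumerate}

\subsection*{Dependence of the results}
\[
\begin{array}{ccccc}
\text{Lemmas \ref{lem:cauchy}, \ref{lem:count}, \ref{lem:parts}}
&\longrightarrow&\text{Proposition \ref{prop:chain}}
&\longrightarrow&\text{Theorem \ref{thm:smooth}}\\
&&\downarrow&&\downarrow\\
\text{Lemma \ref{lem:smoothing}}
&\longrightarrow&\text{Proposition \ref{prop:limit}}
&\longrightarrow&\text{Theorem \ref{thm:alex}}\\
&&&&\downarrow\\
&&&&\text{Theorem \ref{thm:harmonic}}
\end{array}
\]

\part{Smooth two-spheres with $K\ge1$}

\section{Moments and Cauchy transforms}\label{sec:cauchy}

\begin{notation}
Write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. An integral with no
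indicated measure is taken over $\C$ with respect to Lebesgue measure, and
gradients in such integrals are Euclidean.

By uniformization, we identify $S^2$ with $\C\cup\{\infty\}$ so that
$g=\rho|dz|^2$. Both $\rho$ and $\tilde\rho(\zeta):=|\zeta|^{-4}\rho(1/\zeta)$
are smooth and positive on $\C$, and
\[
K\rho=-2\,\partial\db\log\rho.
\]
For $m\ge0$, let $E_m$ be the space of smooth functions $w:\C\to\C$ for which
\[
\tilde w(\zeta):=\zeta^{-2m}w(1/\zeta)
\]
extends smoothly across $\zeta=0$. Thus $E_0=C^\infty(S^2;\C)$.
\end{notation}

The Cauchy transform of a smooth integrable function $F$ on $\C$ is
\[
TF(z):=\frac1\pi\int\frac{F(\xi)}{z-\xi}.
\]
It is smooth and satisfies $\db TF=F$. This is standard when $F$ has compact
support. The general case follows with a cutoff, since $TF$ is holomorphic off
the support of $F$.

\begin{lemma}\label{lem:cauchy}
Suppose that $w\in E_m$ satisfies
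\begin{align}
\int z^j\rho\,w=0,\qquad j=0,1,\ldots,2m. \label{eq:moments}
\end{align}
Then $v:=T(\rho w)$ belongs to $E_{m+1}$, and $\db v=\rho w$.
\end{lemma}

\begin{proof}
We have $\rho w=O(|z|^{-2m-4})$, and likewise for $\tilde\rho\tilde w$, so all
the integrals here converge. The quotient $(z^{2m+1}-\xi^{2m+1})/(z-\xi)$ is a
polynomial of degree $2m$ in $\xi$. Hence \eqref{eq:moments} gives
\[
z^{2m+2}v(z)=\frac1\pi\int\frac{z\,\xi^{2m+1}\rho(\xi)w(\xi)}{z-\xi}.
\]
Substitute $z=1/\zeta$ and $\xi=1/\eta$, with Jacobian $|\eta|^{-4}$. The
result is
\[
\zeta^{-2m-2}v(1/\zeta)
=\frac1\pi\int\frac{\tilde\rho(\eta)\tilde w(\eta)}{\eta-\zeta}
=-T(\tilde\rho\tilde w)(\zeta),
\]
which is smooth at $\zeta=0$.
\end{proof}

\begin{definition}
Given $f\in E_0$, put $w_0:=f$. Whenever $w_m\in E_m$ satisfies
\eqref{eq:moments}, put $w_{m+1}:=T(\rho w_m)\in E_{m+1}$. We call $f$
\emph{$l$-admissible} if this process reaches $w_l$, and we call
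$w_0,\ldots,w_l$ its \emph{chain}.
\end{definition}

\begin{lemma}\label{lem:count}
The $l$-admissible functions form a complex subspace of $E_0$ of codimension
at most $l^2$. On this subspace, $f\mapsto w_m$ is linear and injective for
each $m\le l$.
\end{lemma}

\begin{proof}
By induction, $w_m$ depends linearly on an $m$-admissible $f$. Passing to
$w_{m+1}$ imposes $2m+1$ further linear conditions, and
$\sum_{m<l}(2m+1)=l^2$. Injectivity follows from $\db w_{m+1}=\rho w_m$.
\end{proof}

\section{The chain inequality}\label{sec:chain}

\begin{notation}
Set
\[
\|w\|_m^2:=\int|w|^2\rho^{-m},\qquad
D_mw:=\rho^m\,\partial(\rho^{-m}w)=\partial w-m(\partial\log\rho)\,w.
\]
\end{notation}

\begin{lemma}\label{lem:parts}
For $w\in E_m$ and $v\in E_{m+1}$,
\begin{align}
\int w\,\overline{\db v}\,\rho^{-m}&=-\int D_mw\;\bar v\,\rho^{-m},
\label{eq:adjoint}\\
\|\db w\|_m^2&=\|D_mw\|_m^2+\frac m2\int K|w|^2\rho^{1-m}.
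\label{eq:bochner}
\end{align}
\end{lemma}

\begin{proof}
The commutator $\db D_m-D_m\db$ is multiplication by
$-m\,\partial\db\log\rho=\frac m2K\rho$. The product rule therefore gives
\begin{align*}
\partial(\rho^{-m}w\bar v)
&=\rho^{-m}\bigl(D_mw\;\bar v+w\,\overline{\db v}\bigr),\\
\partial(\rho^{-m}\bar w\,\db w)-\db(\rho^{-m}\bar w\,D_mw)
&=\rho^{-m}\Bigl(|\db w|^2-|D_mw|^2-\frac m2K\rho|w|^2\Bigr).
\end{align*}
To integrate these identities, note that
\[
w=z^{-2m}\tilde w(1/z),\qquad
\rho^{-m}w=\bar z^{2m}(\tilde\rho^{-m}\tilde w)(1/z).
\]
So, at infinity, $\rho\asymp|z|^{-4}$ and $w=O(|z|^{-2m})$, while $\db w$,
$D_mw$ and $v$ are $O(|z|^{-2m-2})$, and $\db v=O(|z|^{-2m-4})$. Thus every
term on the right is $O(|z|^{-4})$, and every expression differentiated on the
left is $O(|z|^{-2})$. The divergence theorem on large discs proves both
formulas.
\end{proof}

\begin{prop}\label{prop:chain}
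Assume $K\ge1$ and $l\ge1$. Let $f\ne0$ be $l$-admissible, and let $w=w_l$ be
the last term of its chain. Then
\begin{align}
\mathcal R_g(f)-l(l+1)\ \ge\
\frac{4\|D_lw\|_l^2+2l\int(K-1)|w|^2\rho^{1-l}}{\|w\|_{l-1}^2}\ \ge\ 0.
\label{eq:chain}
\end{align}
\end{prop}

\begin{proof}
Put $R_m:=\|\db w_m\|_m^2/\|w_m\|_{m-1}^2$ for $0\le m\le l$. The denominators
are nonzero by Lemma \ref{lem:count}. The case $m=0$ of \eqref{eq:bochner}
gives $\int|\nabla f|^2=4\int|\db f|^2$. Since the Dirichlet integral is
conformally invariant, $\mathcal R_g(f)=4R_0$.

Let $m<l$. From $\db w_{m+1}=\rho w_m$ we get
$R_{m+1}=\|w_m\|_{m-1}^2/\|w_{m+1}\|_m^2$. By \eqref{eq:adjoint} and
Cauchy--Schwarz,
\[
\|w_m\|_{m-1}^2=\int w_m\,\overline{\db w_{m+1}}\,\rho^{-m}
\le\|D_mw_m\|_m\,\|w_{m+1}\|_m.
\]
Together with \eqref{eq:bochner} and $K\ge1$, this yields
\[
R_m\ \ge\ \frac{\|D_mw_m\|_m^2}{\|w_m\|_{m-1}^2}+\frac m2
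\ \ge\ R_{m+1}+\frac m2.
\]
Summing over $m<l$ gives $\mathcal R_g(f)\ge4R_l+l(l-1)$. Finally,
\eqref{eq:bochner} with $m=l$ says that $4R_l-2l$ equals the fraction in
\eqref{eq:chain}.
\end{proof}

\section{The comparison theorem and rigidity}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\textbf{Step (1)}. Choose $l\ge1$ with $l^2\le i\le l^2+2l$. The complex span
of the first $l^2+1$ eigenfunctions contains an $l$-admissible $f\ne0$, by
Lemma \ref{lem:count}. Proposition \ref{prop:chain} and \eqref{eq:round} give
\[
\lambda_i(S^2,g)\ge\lambda_{l^2}(S^2,g)\ge\mathcal R_g(f)\ge l(l+1)
=\lambda_i(\Sph^2).
\]

\textbf{Step (2)}. If equality holds, then \eqref{eq:chain} forces $D_lw=0$
and $(K-1)w=0$. The first equation says that the nonzero function
$\rho^{-l}\bar w$ is holomorphic on $\C$. So $w$ has isolated zeros, and the
second equation gives $K\equiv1$. Hence $(S^2,g)$ is the unit round sphere.
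\end{proof}

\part{Alexandrov two-spheres with curvature $\ge1$}

\section{Conformal model and smoothing}\label{sec:prelim}

Let $X$ be as in Theorem \ref{thm:alex}. We quote two standard facts. The
subscript $0$ refers to the round metric.

\begin{enumerate}
\item[(A)] (\cite{Res,Mac,Ric,Tro}.) One can identify $X$ homeomorphically
with $S^2$ so that its distance is the length distance of $e^{2u}g_0$ and
$dA_X=e^{2u}dA_0$. Here $u\in L^1$ is locally a difference of subharmonic
functions. The curvature measure is $\omega=(1-\Delta_0u)\,dA_0$ in the sense
of distributions. Every atom of $\omega$ has mass less than $2\pi$, and
\[
\nu:=\omega-dA_X\ge0.
\]
\item[(B)] (\cite{KMS}.) The Laplacian of $X$ has discrete spectrum. Lipschitz
functions are dense in its form domain, and on them the form is
$\int(\lip f)^2dA_X$, where $\lip f$ is the pointwise Lipschitz constant.
\end{enumerate}

After a rotation, we may assume that $\infty$ is not an atom of $\omega$.

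\begin{lemma}\label{lem:smoothing}
There are constants $C$ and $p>1$, and smooth metrics $g_k=e^{2u_k}g_0$ with
curvature at least $1$, such that
\begin{enumerate}
\item $u_k\ge-C$ and $u_k\to u$ almost everywhere;
\item $e^{2u_k}\rightharpoonup e^{2u}$ weakly in $L^p(\Sph^2)$;
\item $\limsup_k\lambda_i(S^2,g_k)\le\lambda_i(X)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Let $|x-y|\le2$ be the chordal distance on $\Sph^2$.
Green's formula reads
\[
u(x)=\mathrm{const}+\frac1{2\pi}\int_{S^2}\log\frac2{|x-y|}\,d\omega(y),
\]
so $u\ge-C$. Each point is the center of a disc $B$ with
$\omega(B)=2\pi\gamma$ and $0<\gamma<1$. As in \cite{BM}, Jensen's inequality
gives, on a smaller concentric disc,
\[
e^{2pu(x)}\le C'\int_B|x-y|^{-2p\gamma}\,d\omega(y).
\]
The right side is integrable in $x$ when $p\gamma<1$. By compactness,
$e^{2u}\in L^p(\Sph^2)$ for some $p>1$.

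\textbf{Step (2)}. Let $H_t$ be the heat semigroup of $\Sph^2$. Put
$u_k:=H_{t_k}u$, with $t_k\downarrow0$ chosen so that $u_k\to u$ almost
everywhere. Then $u_k\ge-C$. By (A) and Jensen's inequality,
\[
K_{g_k}e^{2u_k}=1-\Delta_0u_k=H_{t_k}\omega\ge H_{t_k}(e^{2u})\ge e^{2u_k}.
\]
Thus $K_{g_k}\ge1$. The last inequality also bounds $e^{2u_k}$ in $L^p$, and
(2) follows from the almost everywhere convergence.

\textbf{Step (3)}. Let $f$ be Lipschitz on $X$. Along a smooth curve of unit
round speed on which $e^u$ is integrable, $f$ is absolutely continuous, with
derivative at most $e^u\lip f$ in absolute value. Since $e^u\in L^2$, this
applies to almost every line in each direction of a chart. Hence
$f\in W^{1,2}(\Sph^2)$ and
\[
\int|\nabla f|_{g_k}^2\,dA_{g_k}=\int|\nabla f|_0^2\,dA_0
\le\int(\lip f)^2\,dA_X.
\]
By (2), the $L^2(dA_{g_k})$ inner products converge to the $L^2(dA_X)$ inner
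product on any finite-dimensional space of Lipschitz functions. Min--max and
(B) now give (3).
\end{proof}

In the stereographic coordinate, write $g_k=\rho_k|dz|^2$ and
$dA_X=\rho\,dx\,dy$. Then $\rho_k\to\rho$ almost everywhere, and for some
$c_0>0$,
\begin{align}
\rho_k,\ \rho\ \ge\ c_0(1+|z|^2)^{-2},\qquad
-\tfrac12\Delta\log\rho=\rho+\nu\quad\text{on }\C, \label{eq:rho}
\end{align}
where $\Delta$ is the Euclidean Laplacian.

\section{Limits of almost extremal chains}\label{sec:limit}

In this section, the norms $\|\cdot\|_m$ and the operator $D_l$ are formed
with $\rho_k$ whenever they are applied to a function with index $k$.

\begin{prop}\label{prop:limit}
Let $l\ge1$. Suppose that $f_k\ne0$ is $l$-admissible for $g_k$ and that
\[
\limsup_k\mathcal R_{g_k}(f_k)\le l(l+1).
\]
Let $W_k$ be the last term of the chain of $f_k$, scaled so that
$\|W_k\|_{l-1}=1$, and put $h_k:=\rho_k^{-l}\,\overline{W_k}$. Then a
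subsequence of $h_k$ converges in $L^2_{\mathrm{loc}}(\C)$ to a polynomial
$P(z)\ne0$ of degree at most $2l$, and
\[
\nu(\{z\in\C:P(z)\ne0\})=0.
\]
\end{prop}

\begin{proof}
\textbf{Step (1)}. Both terms in the numerator of \eqref{eq:chain} tend to
zero. With \eqref{eq:bochner}, this gives
\begin{align}
\|D_lW_k\|_l\to0,\qquad \|\db W_k\|_l^2\to\frac l2. \label{eq:almost}
\end{align}
In terms of $h_k$,
\[
\int|h_k|^2\rho_k^{l+1}=1,\qquad
\int|\db h_k|^2\rho_k^l=\|D_lW_k\|_l^2\to0.
\]
By \eqref{eq:rho}, $h_k$ is bounded and $\db h_k\to0$ in
$L^2_{\mathrm{loc}}$. For $\chi\in C_c^\infty(\C)$ we have
$\int|\nabla(\chi h_k)|^2=4\int|\db(\chi h_k)|^2$, so $h_k$ is bounded in
$W^{1,2}_{\mathrm{loc}}$. By Rellich's theorem, a subsequence converges in
$L^2_{\mathrm{loc}}$ and almost everywhere to an entire function $P$. Fatou's
lemma and \eqref{eq:rho} give $\int|P|^2(1+|z|^2)^{-2l-2}<\infty$. Expanding
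$P$ in a power series shows that it is a polynomial of degree at most $2l$.

\textbf{Step (2)}. Put
\[
\sigma_k:=|W_k|\rho_k^{-l/2}=|h_k|\rho_k^{l/2}.
\]
This equals $|\tilde W_k|\tilde\rho_k^{-l/2}$ in the coordinate $\zeta=1/z$,
so it is a Lipschitz function on $\Sph^2$. From
\[
\db(\sigma_k^2)
=\rho_k^{-l}\bigl(\overline{W_k}\,\db W_k+W_k\,\overline{D_lW_k}\bigr)
\]
we obtain
\[
|\nabla\sigma_k|=2|\db\sigma_k|
\le\bigl(|\db W_k|+|D_lW_k|\bigr)\rho_k^{-l/2}
\qquad\text{almost everywhere.}
\]
Thus $\limsup_k\int|\nabla\sigma_k|^2\le l/2$ by \eqref{eq:almost}. Moreover,
$\int\sigma_k^2e^{2u_k}dA_0=1$ and $u_k\ge-C$, so $\sigma_k$ is bounded in
$W^{1,2}(\Sph^2)$. It therefore converges to its almost everywhere limit
\[
\sigma:=|P|\rho^{l/2}
\]
weakly in $W^{1,2}(\Sph^2)$ and strongly in $L^q(\Sph^2)$ for every
$q<\infty$. Using Lemma \ref{lem:smoothing}(2), we conclude that
\begin{align}
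\int\sigma^2\rho=1,\qquad \int|\nabla\sigma|^2\le\frac l2. \label{eq:sigma}
\end{align}
In particular, $P\ne0$.

\textbf{Step (3)}. Let $\Omega:=\{z\in\C:P(z)\ne0\}$. By \eqref{eq:rho},
$\sigma$ is locally bounded below on $\Omega$ by a positive constant. Hence
$\log\sigma\in W^{1,2}_{\mathrm{loc}}(\Omega)$, and
\[
-\Delta\log\sigma=l(\rho+\nu)\qquad\text{in }\Omega.
\]
Fix a closed disc $B\subset\Omega$, and choose $c\in(0,1)$ with
$\sigma^2\ge c$ almost everywhere near $B$. Let $\varphi\ge0$ be a bounded
$W^{1,2}$ function with compact support in $\Omega$, such that $\varphi\ge c$
near $B$. Test the equation with mollifications of $\varphi$ and pass to the
limit. Since $\nu\ge0$, this gives
\begin{align}
lc\,\nu(B)\le\int\nabla\log\sigma\cdot\nabla\varphi-l\int\varphi\rho.
\label{eq:test}
\end{align}

Logarithmic cutoffs at $\infty$ and at the zeros of $P$ provide functions
$\chi_n\in C_c^\infty(\Omega)$ with $0\le\chi_n\le1$ and
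$\int|\nabla\chi_n|^2\to0$, which are eventually equal to $1$ on each compact
subset of $\Omega$. For $L\ge1$ and large $n$, take
$\varphi=\chi_n^2\min(\sigma,L)^2$. Since $\min(\sigma,L)^2\le L\sigma$,
\[
\nabla\log\sigma\cdot\nabla\varphi
\le2|\nabla\sigma|^2+2L\,|\nabla\sigma|\,|\nabla\chi_n|.
\]
In \eqref{eq:test}, let $n\to\infty$ and then $L\to\infty$. By
\eqref{eq:sigma},
\[
lc\,\nu(B)\le2\int|\nabla\sigma|^2-l\int\sigma^2\rho\le0.
\]
As $B$ was arbitrary, $\nu(\Omega)=0$.
\end{proof}

\section{Counting comparison and rigidity}\label{sec:alex}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
\textbf{Step (1)}. Theorem \ref{thm:smooth} and Lemma \ref{lem:smoothing}(3)
give $\lambda_i(X)\ge\lambda_i(\Sph^2)$. In particular,
$\lambda_{(l+1)^2}(X)>l(l+1)$, so $\mathcal N_X(l(l+1))\le(l+1)^2$. This
proves (1).

\textbf{Step (2)}. Under the hypothesis of (3), we have
$\lambda_{l^2}(X)\le l(l+1)$. Choose an $l$-admissible $f_k\ne0$ in the complex
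span of the first $l^2+1$ eigenfunctions of $g_k$. By
Lemma \ref{lem:smoothing}(3), Proposition \ref{prop:limit} applies. Since
$\nu(\{\infty\})=0$, the measure $\nu$ is carried by the zeros of $P$, and
there are at most $2l$ of these. This proves (3).

\textbf{Step (3)}. Under the hypothesis of (2), we have
$\lambda_{l^2+2l}(X)\le l(l+1)$. In the complex span of the first $(l+1)^2$
eigenfunctions of $g_k$, the $l$-admissible functions form a subspace of
dimension at least $2l+1$. So we can choose $f_k\ne0$ in it satisfying the $2l$
additional linear conditions
\[
\int_{|z|<1}z^j\rho_k^{-l}\,W_k=0,\qquad j=1,\ldots,2l.
\]
These say that $h_k$ is orthogonal to $z,\ldots,z^{2l}$ in $L^2$ of the unit
disc. Proposition \ref{prop:limit} applies again, and the limit $P$ has the
same orthogonality. Hence $P$ is a nonzero constant, and $\nu=0$.

Now $-\Delta_0u=e^{2u}-1\in L^p$ with $p>1$. So $u\in W^{2,p}$ is H\"older
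continuous, and then smooth by Schauder estimates. Therefore $X$ is a smooth
sphere of curvature $1$, which proves (2).
\end{proof}

\part{Application to harmonic functions}

\section{The dimension bound in three dimensions}\label{sec:harmonic}

We use the following result of Huang \cite{Hua}, in the form applied in
\cite[Section 17]{LWX}.

\begin{theorem}[Huang]\label{thm:huang}
Let $M^n$ be complete, with $\Ric\ge0$, positive asymptotic volume ratio, and
a unique tangent cone at infinity $C(X)$. Then
$\dim\mathscr H_d(M)\le\mathcal N_X(d(d+n-2))$ for every $d>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
\textbf{Step (1)}. The case $d=0$ is Yau's Liouville theorem \cite{Yau}.
Since the sectional curvature is nonnegative, the blow-downs of $M$ converge
to a unique cone $C(X)$ \cite{Shi}. The volume hypothesis rules out collapse,
so $X$ is a compact two-dimensional Alexandrov space of curvature at least
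$1$. In particular it is a surface, possibly with boundary \cite{BGP}. By
Perelman's stability theorem \cite{Kap}, $C(X)$ is a topological
three-manifold near its vertex. The local homology at the vertex shows that
$X$ has the homology of $S^2$, so $X$ is homeomorphic to $S^2$.

\textbf{Step (2)}. For $d\ge1$, Theorems \ref{thm:huang} and
\ref{thm:alex}(1) give
\[
\dim\mathscr H_d(M)\le\mathcal N_X(d(d+1))\le(d+1)^2.
\]
If equality holds, then $X=\Sph^2$ by Theorem \ref{thm:alex}(2). By volume
convergence, $M$ then has the asymptotic volume ratio of $\R^3$. Rigidity in
the Bishop--Gromov inequality shows that $M$ is isometric to $\R^3$.
\end{proof}

\end{document}
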